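# Defects and three-dimensional order in the spin-1 chain model of α-iron(II) phthalocyanine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish when defects can prevent the ordering of weakly coupled spin-1 Ising chains in a crystal field, the model proposed for α-iron(II) phthalocyanine. For arbitrary independent, non-frustrating defects, we prove criteria for order and for its absence in terms of two properties of one chain: its coherence length and its fraction of magnetic ions. All constants are explicit and independent of the defects. When the crystal field $D$ is slightly below the exchange $J$ and the interchain coupling is weak, chain breaks suppress order at every temperature above a concentration lying between $(J-D)/J$ and $4(J-D)/D$. Finite clusters of ferromagnetic segments remain. Chain mean-field theory misses this effect, but is correct up to absolute factors when most ions are magnetic.

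## I. Introduction

Planar phthalocyanine molecules stack in columns, and so provide well separated chains of magnetic ions. Evangelisti, Bartolomé, de Jongh and Filoti [1] described α-iron(II) phthalocyanine (α-FePc) as an array of ferromagnetic Ising chains, with a singlet-doublet splitting comparable to the exchange. They found no sharp transition, and proposed that defects leave a disordered array of ferromagnetic segments. They gave no condition for this to happen.

Later experiments addressed the soliton dynamics [2] and the effect of finite chain length [3]. Work on films and nanowires favors an easy-plane description [4]. Here we keep the Hamiltonian of Ref. [1] and ask whether defects can remove its transition.

The standard tool is chain mean-field theory [5], which remains in use for diluted Ising chains [6]. For clean Ising chains it becomes accurate once the coordination number is renormalized [7]. It is known to miss the geometric percolation threshold [8], but that occurs at heavy dilution. For spin 1/2, rigorous bounds follow from path expansions [9] and from comparison with percolation [10], and broken chain bonds alone never remove the order.

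A singlet ground state changes the problem, because an ion needs magnetic neighbors to sustain its own moment. This idea is due to the theory of dilute singlet magnets, where it motivated bootstrap percolation [11]. Diluted spin-1 lattices have also been treated by effective-field methods [12]. We know of no rigorous ordering criterion for weakly coupled spin-1 chains that is uniform in the crystal field and in the defect distribution. We obtain one below, and deduce that the critical concentration of defects can be arbitrarily small.

## II. Model details

Sites are $v=(x,i)$, where $x\in\mathbb Z^2$ labels a chain and $i\in\mathbb Z$. The spin component along the local axis is $S_v\in\{-1,0,1\}$, and

$$
\mathcal H=-\sum_{b=\langle uv\rangle_\parallel}J_bS_uS_v-J'\sum_{\langle uv\rangle_\perp}S_uS_v+\sum_vD_vS_v^2 .\tag{1}
$$

We call the interchain bonds rungs. Reversing alternate chains changes the sign of $J'$, so we take $J'>0$. We put $k_B=1$, $\beta=1/T$ and $K=\beta J'$.

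The $J_b\in[0,\infty)$ share one arbitrary distribution and the $D_v\in(-\infty,+\infty]$ another. All are independent, and $\mathbb E$ denotes their average. This covers weak links, breaks ($J_b=0$), ions with a different crystal field, and vacancies ($D_v=+\infty$).

The order parameter is $m=\lim_{R\to\infty}\mathbb E\langle S_0\rangle_R^+$, where all spins outside $[-R,R]^3$ are fixed at $+1$. This boundary condition maximizes every $\langle S_v\rangle$. Hence $m=0$ implies that almost surely no Gibbs state has a frozen moment, even of spin-glass type.

We use three standard tools [13,14].

**Monotonicity.** Call $v$ occupied if $n_v=S_v^2=1$, and allow fields $h_v\ge0$. Given $n$, the signs form an Ising ferromagnet. The odds that $v$ is occupied, given all other $n_u$, are

$$
2e^{-\beta D_v}\Big\langle\cosh\beta\Big(h_v+\sum_uJ_{uv}S_u\Big)\Big\rangle ,\tag{2}
$$

with the average taken in the Ising system without $v$. The cosh is a polynomial in the signs with nonnegative coefficients. By Griffiths' inequalities, (2) increases with every $n_u$, coupling and field, and with $-D_v$.

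The law of $n$ therefore satisfies the FKG inequality, and by Holley's criterion it increases stochastically with these parameters. Fixing a spin at $+1$ raises the law, and fixing it at $0$ lowers it. The odds also increase if all other chains are fixed at $+1$. Thus $n$ dominates the occupation of independent chains in zero field, and is dominated by that of independent chains in the field $h=4J'$.

Increasing functions of the independent variables $J_b$ and $-D_v$ are positively correlated under $\mathbb E$ (Harris' inequality).

**Open bonds.** Mark each bond independently with probability $1-e^{-2\beta J_{uv}}$, which is at most $2K$ for a rung. Call it open if it is marked and $S_u=S_v\ne0$. Then $\langle S_0\rangle_R^+$ is the probability of an open path from the origin to the outside. Given $n$ and the states of the other bonds, a bond between occupied sites is open with probability at least $\tanh\beta J_{uv}$. Parallel bonds act as one bond with the summed coupling.

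**Percolation.** Independent site-bond percolation on $\mathbb Z^2$ with parameters $s,t$ percolates whenever site percolation with parameter $st$ does [15]. The site threshold is below $0.68$ [16].

## III. Structure of an isolated chain

The infinite chain is defined as the monotone limit of pieces with free ends. Let $f(t)=\mathbb E\langle n_0\rangle$ when every $D_v$ is lowered by $t$. We call $f=f(0)$ the *magnetic fraction*, and write $G(r)=\mathbb E\langle S_0S_r\rangle$. A maximal interval of occupied sites is a *run*.

Let $C(i,j)$ be $\langle S_iS_j\rangle$ in the piece $[i,j]$ with its two end spins restricted to $\pm1$. It depends only on the bonds and inner sites of that piece. Put $g(r)=\mathbb E\,C(0,r)$, with $g(0)=1$.

An empty site destroys the correlation, while an occupied one factorizes it. So $C(i,k)\le C(i,j)C(j,k)$ and $g(r+r')\le g(r)g(r')$. Since $g(1)<1$, the *coherence length*

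$$
\xi=\min\{r:\ g(r)\le1/2\}
$$

is finite.

We also have $\langle S_0S_r\rangle=\langle n_0n_r\rangle C(0,r)\ge\langle n_0\rangle\langle n_r\rangle C(0,r)$, and each factor increases with $J_b$ and $-D_v$. Harris' inequality gives

$$
f^2g(r)\le G(r)\le g(r),\qquad f^2\xi\le T\chi\le4\xi,\tag{3}
$$

where $\chi=\beta\sum_{r\in\mathbb Z}G(|r|)$ is the chain susceptibility.

We next need to know what a small magnetic fraction implies. A low density does not by itself exclude percolation, since rare long runs might be bridged by many short ones. The following inequality rules this out.

Consider the chain in a field $h>0$, with measure $P$ and magnetic fraction $f_h$. Let $Q(i,j)$ be the probability that all sites between $i$ and $j$ are occupied when $S_i=S_j=+1$ are fixed. Fixing an intermediate spin at $+1$ shows that $Q(i,k)\le Q(i,j)Q(j,k)$. Hence $q(r)=\mathbb E\,Q(0,r)$ decreases from $1$ to $0$.

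Let $\ell\ge1$ be the least integer with $q(2\ell)\le1/100$. Call an interval *hit* if it contains an occupied site, and let $\theta$ be the mean probability that an interval of $\ell$ sites is hit. Then

$$
\theta^2\le400f_h .\tag{4}
$$

To see this, suppose that $[1,\ell]$ and $[\ell,2\ell-1]$ are both hit. Condition on the first and last occupied sites $i\le\ell\le j$ of their union. This prescribes nothing strictly between $i$ and $j$, and leaves a ferromagnet in a nonnegative field. Thus $S_i=S_j=+1$ with probability $\langle(1+S_i)(1+S_j)\rangle/4\ge1/4$. In that case site $\ell$ is occupied with probability at least $Q(i,j)\ge Q(1,2\ell-1)$. By FKG,

$$
P(n_\ell=1)\ge\tfrac14\,P([1,\ell]\text{ hit})\,P([\ell,2\ell-1]\text{ hit})\,Q(1,2\ell-1).
$$

Harris' inequality and $q(2\ell-2)>1/100$ now give (4).

Finally, the field can be exchanged for a shift of the crystal field:

$$
f_h\le2f(2h).\tag{5}
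$$

Let $A(t,h)=\ln Z$ for a finite piece, and $N=\sum n_i$. The function $A$ is convex in $t$, with $\partial_tA=\beta\langle N\rangle$. Symmetry gives $A(0,h)\ge A(0,0)$, and $S\le S^2$ gives $A(h,h)\le A(2h,0)$. Therefore

$$
\beta h\langle N\rangle_{0,h}\le A(h,h)-A(0,h)\le A(2h,0)-A(0,0)\le2\beta h\langle N\rangle_{2h,0}.
$$

Averaging and taking the limit per site proves (5).

## IV. Results

For every distribution of defects and all $T,J'>0$, the following statements hold.

**(A)** If $G(r)\tanh[(r+1)K]>0.68$ for some $r\ge0$, then $m>0$. In particular, $m>0$ if $f\ge0.9$ and $J'\xi\ge13\,T$.

**(B)** If $J'\xi\le T/70$, then $m=0$.

**(C)** If $f(8J')\le10^{-8}$, then $m=0$, however large $J'\xi/T$ may be.

In (B) and (C), $\mathbb E\langle S_0\rangle_R^+$ decays exponentially with $R$. The shift in (C) allows for moments induced by neighboring chains. A clean crystal with $J<D<J+2J'$ has fully magnetized ground states although $f\to0$ as $T\to0$.

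By (3), a crystal with $f\ge0.9$ is ordered if $J'\chi\ge52$ and disordered if $J'\chi\le0.011$. The chain mean-field condition $4J'\chi=1$ is then correct up to absolute factors, whatever the defects.

The constant in (C) is small, but $f$ falls exponentially with the amount of disorder, so the resulting thresholds are much closer together. Take $D_v=D$ with $0<D<J$, and $0\le J_b\le J$. Define

$$
\Delta=J-D,\qquad d=J-\mathbb EJ_b .
$$

Here $\Delta$ is the energy gained per ion by magnetizing a clean chain, and $d$ is the mean exchange lost to defects.

**(D)** For any distribution of the $J_b$,

$$
f\ge1-\frac d\Delta-\frac{2T}{\Delta}e^{-J/2T}.\tag{6}
$$

If $d<0.32\,\Delta$, the crystal orders at low temperature for every $J'>0$. If $d\ge24\,\Delta$, then for all sufficiently small $J'$ it orders at no temperature.

**(E)** Let a fraction $c$ of the chain bonds be broken, the others being equal to $J$. If $c\le\Delta/J\le1/8$, the crystal orders at low temperature for every $J'>0$. If $c\ge4\Delta/D$, then for all sufficiently small $J'$ it orders at no temperature.

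Since $m$ decreases with $c$, the critical concentration at weak interchain coupling obeys

$$
\frac{J-D}{J}\le c^*\le\frac{4(J-D)}{D}\qquad(0<\Delta\le J/8).\tag{7}
$$

Long segments stay magnetic for every $c<1$, so $\chi\ge f/T$ diverges as $T\to0$. Chain mean-field theory, with any renormalized coordination number, therefore predicts a transition that does not exist for $c>c^*$.

## V. Discussion

We first derive the three general statements, then the thresholds, and finally turn to the parameters of α-FePc.

**Derivation of (A).** Call a chain good if its interval $[0,r]$ is occupied and all bonds in it are open. Given $n$, the open chain bonds dominate independent bonds of probability $\tanh\beta J_b$. Given these bonds, the $r+1$ rungs between two good neighbors act in parallel. They join the two intervals with conditional probability at least $\tanh[(r+1)K]$.

The resulting lower bound on the connection probability increases with $n$. We may therefore replace $n$ by the occupation of isolated pieces $[-R,R]$. Such a piece is good with probability

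$$
\langle n_0n_1\cdots n_r\rangle\prod_{b\subset[0,r]}\tanh\beta J_b=\langle S_0S_r\rangle .
$$

After averaging over the defects, the chains are good independently, with a probability tending to $G(r)$. Site-bond percolation on $\mathbb Z^2$ gives the first claim.

For the second, take $r=\lfloor(\xi-1)/8\rfloor$. Then $g(r)^8\ge g(8r)>1/2$ and $r+1\ge\xi/8$. By (3), the product in (A) is at least $0.81\times2^{-1/8}\tanh(13/8)>0.68$.

**Derivation of (B).** We count self-avoiding paths, following the idea of Fisher [9]. Consider an interval of $\xi$ chain bonds, and condition on all spins except its inner ones. It can be entirely open only if its end spins are equal and nonzero. Without rungs, the conditional probability would then be $2C/(1+C)$.

The rungs change each Boltzmann weight by a factor between $e^{-4K\xi}$ and $e^{4K\xi}$. So the probability is at most $e^{8K\xi}\,2C/(1+C)$. This bound depends only on the defects inside the interval. By concavity, its mean is at most

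$$
p=\tfrac23e^{8K\xi}<\tfrac34 .
$$

A self-avoiding path with $k$ rungs has $k+1$ chain stretches, with displacements $r_0,\dots,r_k$. Each stretch contains $\lfloor|r_j|/\xi\rfloor$ non-overlapping intervals of the above kind. By successive conditioning, the path is open with mean probability at most $(2K)^k\prod_jp^{\lfloor|r_j|/\xi\rfloor}$.

Summing over a rung and the following stretch gives a factor at most

$$
4\cdot2K\cdot\frac{2\xi}{1-p}<\frac{64}{70}.
$$

The sum over all paths thus converges, even with an extra weight $e^{\kappa\,\mathrm{length}}$ for small $\kappa>0$. This proves (B).

**Derivation of (C).** Put $h=4J'$. Equations (4) and (5) give $\theta<0.003$.

Divide every chain into aligned cells of $4\ell$ sites. For a cell $[a,b]$ in the field $h$, fix the spins at $a-2\ell$ and $b+2\ell$ to $+1$. The cell is then hit with probability at most

$$
P([a,b]\text{ hit})+Q(a-2\ell,a)+Q(b,b+2\ell).\tag{8}
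$$

The last two terms bound the probability that one of the two margins has no empty site. Otherwise, condition on the outermost empty site of each margin. Between these sites lies a piece with free ends, whose occupation is dominated by $P$.

The mean of (8) is at most $4\theta+0.02<0.032$.

Now number the cells along the chain direction. Distinct cells of equal parity remain disjoint after their margins are added. Replace the crystal by independent chains in the field $h$, and fix the outer spins of these margins at $+1$. Both operations raise the occupation. The cells then become independent, and involve disjoint sets of defects. Hence any $j$ cells of equal parity, with margins inside the box, are all hit with mean probability at most $0.032^j$.

An occupied path from the origin to the surface yields a self-avoiding path of $k=\lfloor R/4\ell\rfloor-2$ hit cells with margins inside the box. There are at most $5^k$ such paths, and each has at least $k/2$ cells of one parity. Thus

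$$
\mathbb E\langle S_0\rangle_R^+\le\big(5\sqrt{0.032}\big)^k\le0.9^k .
$$

This proves (C), and shows that the magnetic ions form only finite clusters.

**Derivation of (D).** Let $a(D)$ be the mean of $\ln Z$ per site of an isolated chain. The fully magnetized configuration gives $a(D)\ge\beta(\Delta-d)$.

At $D=J$, the clean transfer matrix is $w^{(S-S')^2}$ with $w=e^{-\beta J/2}$, and its largest row sum is $1+2w$. Weakening bonds lowers $Z$, so $a(J)\le2w$. Convexity gives $\beta\Delta f\ge a(D)-a(J)$, which is (6). Order for $d<0.32\Delta$ follows from (A) with $r=0$.

Suppose now that $d\ge24\Delta$, so that $D\ge23J/24$. Put $\lambda=22/D$. Then $\lambda\Delta\le22d/23J$, and convexity of the exponential on $[0,J]$ gives

$$
\mathbb Ee^{\lambda(J_b-D)}\le\exp\Big[\lambda\Delta-\frac dJ\big(1-e^{-22}\big)\Big]<1 .\tag{9}
$$

For an interval $I$ of $k$ sites, let $E_I=Dk-\sum_{b\subset I}J_b$. Consider the isolated chain with crystal field $D-8J'$. Comparing each configuration with the one in which $I$ is emptied shows that $I$ is a run with probability at most

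$$
W_I=2^ke^{-\beta(E_I-8J'k)} .
$$

For $\lambda T\le1$ we have $\min(1,W_I)\le W_I^{\lambda T}$. By (9), the mean of the latter decays exponentially in $k$, uniformly for small $T$ and $J'$. Long runs are therefore uniformly negligible. For each fixed $I$ with $E_I>0$, we have $W_I\to0$ as $T,J'\to0$. It follows that

$$
\limsup_{T,J'\to0}f(8J')\le\Pr(E_I\le0\text{ for some }I\ni0)\le\Pr(M_1+M_2\ge D).
$$

Here $M_1$ and $M_2$ are the suprema of the partial sums of $J_b-D$ to the left and right of the origin, and they are independent. By (9) and the maximal inequality for supermartingales, $\Pr(M_j\ge y)\le e^{-\lambda y}$. The last probability is thus at most

$$
(1+\lambda D)e^{-\lambda D}=23e^{-22}<10^{-8}.
$$

So (C) applies for all $T\le T_0$ and small $J'$, with some $T_0>0$. For $T\ge T_0$, the bound $g(r)\le\tanh^r(J/T_0)$ keeps $\xi$ bounded. Then (B) applies once $J'$ is small enough.

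**Derivation of (E).** The breaks divide each chain into segments. A ferromagnetic run of $k$ sites within a segment has energy $J-\Delta k$. As $T\to0$, a segment is therefore full if it has more than $J/\Delta$ sites, and empty if it has fewer.

Let $\nu=\lfloor J/\Delta\rfloor\ge8$ and $c\le1/\nu$. The fraction of sites in segments of more than $\nu$ sites is

$$
(1+\nu c)(1-c)^\nu\ge2(1-1/\nu)^\nu\ge2(7/8)^8>0.68 .
$$

Order follows from (A) with $r=0$.

For the converse, let $\nu$ instead be the largest integer below $J/\Delta$. Then $s=c\nu\ge cD/\Delta\ge4$. Dominate the crystal by independent chains in the field $4J'$, whose segments are independent given the breaks.

A segment of at most $\nu$ sites is nonempty with probability at most $\varepsilon$, where $\varepsilon\to0$ as $T,J'\to0$. We may thus call a segment active if it has at least $\nu$ bonds, or if its lower end carries an independent label of probability $\varepsilon$. It suffices to show that overlapping active segments on adjacent chains form only finite clusters.

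Specify a sequence of distinct segments by their lower ends. If two consecutive lower ends differ in height by $\alpha$, the lower segment must have at least $\alpha$ bonds. Assign the requirement $0$ to the other segment. With $u=1-c$, an active segment with requirements $\alpha,\alpha'$ from its two neighbors contributes at most

$$
c\big[u^{\max(\nu,\alpha,\alpha')}+\varepsilon u^{\max(\alpha,\alpha')}\big]\le c\,\phi(\alpha)\phi(\alpha'),
\qquad
\phi(\alpha)=u^{\max(\nu,\alpha)/2}+\sqrt\varepsilon\,u^{\alpha/2}.
$$

These contributions multiply, since the conditions on distinct segments are either incompatible or involve disjoint bonds and labels. Each step gives a factor $4c\,\phi(0)\sum_{y\in\mathbb Z}\phi(|y|)$. As $\varepsilon\to0$, this tends to

$$
4cu^\nu\Big(2\nu+1+\frac{2\sqrt u}{1-\sqrt u}\Big)\le8(s+2)e^{-s}\le48e^{-4}<1 .
$$

All clusters are therefore finite for small $T$ and $J'$. Higher temperatures are covered by (B), as before.

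**The parameters of α-FePc.** The spin-1 fit of Ref. [1] gives $J=2J_1=51.4$ K and $D=53.2$ K. Its interchain estimate, doubled to allow for the same convention, gives $J'\le0.02$ K. We now show that with these values even the clean crystal orders at no temperature. By monotonicity, the same then holds with any defects that lower $J_b$ or raise $D_v$.

First let $T\le14$ K. Emptying a collection of distinct runs bounds their joint probability by a product of weights

$$
W_k=\frac{z^k}{\cosh\beta J},\qquad z=2\cosh(\beta J)\,e^{-\beta(D-4J')}\le e^{-1.7/T},
$$

where $k$ is the length of the run and $T$ is in kelvin.

An open path yields a sequence of distinct runs joined by marked rungs. We stop at the first run that reaches the surface, whose weight has at most an extra factor $e^{2\beta J}$. Each intermediate run can be entered at $k$ sites and left by $4k$ rungs. Using $\sum_kk^2e^{-ky}\le2/y^3$, the factor per run is at most

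$$
8K\sum_kk^2W_k\le0.14\,T^2e^{-51.4/T}<0.7 .
$$

The sum over sequences converges, and so $m=0$.

For $T\ge14$ K, lower $D$ to $J$, which increases $g$. The odd eigenvalue of the transfer matrix is $1-w^4$, and its even block is

$$
M=\begin{pmatrix}1+w^4&\sqrt2\,w\\ \sqrt2\,w&1\end{pmatrix},\qquad w>0.159 .
$$

Then $g(8)\le1/(M^8)_{11}\le2(1+\sqrt2\,w)^{-8}<1/2$. Hence $K\xi\le0.16/14<1/70$, and (B) applies.

The fitted values are approximate, as their authors stress, and lowering $D$ by 4% would make $\Delta$ positive. They thus place the compound close to the point where (7) makes it most sensitive to defects. For $\Delta=1$ K, for example, $c^*$ lies between 1.9% and 8%.

Statement (A) also provides a test that requires no knowledge of the defects. If order is absent at every temperature, at least 32% of the ions of an isolated chain must be in the singlet as $T\to0$. The reported magnetization reaches $1.4\,\mu_B$ at 2.5 kOe and only $1.7\,\mu_B$ at 200 kOe [1]. This suggests a smaller singlet fraction, and hence a kinetic origin for the missing transition. That inference is not a proof, since the data were taken on a powder in a finite field.

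## VI. Concluding remarks

The proposal that defects hinder the ordering of α-FePc has been turned into rigorous conditions on its spin Hamiltonian. Defects that leave most ions magnetic act, up to absolute factors, only through the chain susceptibility. Defects that remove an exchange energy of order $J-D$ per bond can suppress the transition altogether, leaving finite clusters of ferromagnetic segments among singlet ions. For breaks, the critical concentration is located within a factor of about four.

The constants are not optimal, and the intervals between the sufficient and necessary conditions remain undecided. The results concern equilibrium with Ising exchange. Relaxation times, transverse exchange and frustrating defects lie outside them.
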